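\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Exact asymptotics of optimal root recovery]{Exact asymptotics of optimal root recovery for uniform attachment trees and $d$-regular growing trees}
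\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic size of the smallest confidence set for the root of a uniform attachment tree. With $\ell=\log(1/\eps)$, the number of nodes needed to capture the root with probability $1-\eps$ is $(1+o(1))\frac{e^2}{2\sqrt\pi}\,\ell^{-1/4}e^{2\sqrt\ell}$. Previously, only the order of magnitude of its logarithm was known. We prove a corresponding formula for $d$-regular growing trees, uniformly in $d$. In both models we also give an asymptotic equivalent for the least error probability of a confidence set of size $K$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{uniform attachment} (UA) tree $T_n$ is grown from one node, the root $\varnothing$, by adding $n-1$ further nodes one at a time and joining each newcomer to a uniformly chosen older node. In the \emph{$d$-regular} model, where $d\ge3$ is an integer, the older node $u$ is chosen with probability proportional to $d-\deg(u)$ instead. We treat the UA model as the case $d=\infty$.

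In the \emph{root finding} problem, $T_n$ is observed after its nodes have received uniformly random labels from $\{1,\dots,n\}$, so that only its shape is informative. An algorithm $\cA$ of \emph{size} $K$ maps each labelled tree to a set of at most $K$ of its nodes. Its \emph{error} is $\sup_n\prob(\varnothing\notin\cA(T_n))$. Let $\err_d(K)$ be the least error of an algorithm of size $K$, and put
\[
K_d(\eps)=\min\{K:\err_d(K)\le\eps\},\qquad \ell=\log(1/\eps).
\]
Bubeck, Devroye and Lugosi \cite{BDL} proved that $c\sqrt\ell\le\log K_\infty(\eps)\le C\ell/\log\ell$ for small $\eps$, and Khim and Loh \cite{KL} proved such an upper bound for finite $d$. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT} then showed that $\log K_d(\eps)=\Theta(\sqrt\ell)$ for every $d$, with an upper bound that is uniform in $d$. Their result leaves the constant in the exponent undetermined.

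We determine this constant, and in fact $K_d(\eps)$ itself up to a factor $1+o(1)$. An optimal algorithm is known. For a node $u$ of a tree $t$, let
\[
\vp_t(u)=\prod_{v\ne u}|(t,u)_{v\downarrow}|,
\]
where $(t,u)_{v\downarrow}$ is the set of descendants of $v$, including $v$, when $t$ is rooted at $u$. List the nodes as $v_1(t),v_2(t),\dots$ in increasing order of $\vp_t$, breaking ties by label, and let $\cA_K$ return the first $K$ of them. This algorithm comes from \cite{SZ,BDL}, and Crane and Xu \cite{CX} proved that it is optimal. We write $R_n$ for the position of the root of $T_n$ in the list.

\begin{theorem}\label{thm:ua}
As $\eps\to0$,
\[
K_\infty(\eps)=(1+o(1))\,\frac{e^2}{2\sqrt\pi}\cdot\frac{\exp\big(2\sqrt{\log(1/\eps)}\big)}{(\log(1/\eps))^{1/4}} .
\]
\end{theorem}

Our second result covers all degrees at once. Set
\[
a=\frac1{d-2},\qquad \kappa=1-\frac{\log(d-1)}{d-2},\qquad \Omega(b)=\Gamma(1+b)\Big(\frac eb\Big)^b,
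\]
with $a=0$ and $\kappa=1$ if $d=\infty$, and with $\Omega(0)=1$. Note that $0\le a\le1$ and $1-\log2\le\kappa\le1$.

\begin{theorem}\label{thm:reg}
As $\eps\to0$, uniformly in $d\in\{3,4,\dots\}\cup\{\infty\}$,
\[
K_d(\eps)=(1+o(1))\,\Omega\big(a\sqrt{\ell/\kappa}\big)\,\frac{e^{2\kappa}}{2\sqrt\pi}\cdot\frac{e^{2\sqrt{\kappa\ell}}}{(\kappa\ell)^{1/4}} .
\]
In particular, for fixed $d<\infty$,
\[
K_d(\eps)=(1+o(1))\,\frac{e^{2\kappa}}{\sqrt{2\kappa(d-2)}}\,\exp\big(2\sqrt{\kappa\log(1/\eps)}\big).
\]
\end{theorem}

The sharp constant in the exponent is therefore $2\sqrt\kappa$. It increases from $2\sqrt{1-\log2}\approx1.108$ at $d=3$ to $2$ at $d=\infty$. The factor $\Omega$ describes a crossover of the prefactor when $d$ is of order $\sqrt\ell$.

Multiplying $\eps$ by a constant does not change the asymptotics of $K_d(\eps)$. The next theorem is finer, since it determines the error itself up to a factor $1+o(1)$.

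\begin{theorem}\label{thm:err}
There are constants $C_d^*\in(0,\infty)$ such that, as $K\to\infty$,
\[
\err_\infty(K)\sim \frac{C^*_\infty K}{(\log K)^{9/8}}\exp\Big(-\frac14\log^2\big(K\sqrt{2\pi\log K}\big)\Big)
\]
and, for fixed $d<\infty$,
\[
\err_d(K)\sim \frac{C^*_d K}{\log K}\exp\Big(-\frac1{4\kappa}\log^2\big(K\sqrt{2\kappa(d-2)}\big)\Big).
\]
\end{theorem}

We express $C_d^*$ as the expectation of an explicit random variable, but we do not have a closed form for it.

\begin{remark}
In the $\mathrm{UA}_d$ model of \cite{AFKLT}, leaves are attached to our tree $T_n$ until each of its nodes has degree $d$. Either tree determines the other, so the optimal errors agree \cite[Remark 1.3]{AFKLT}. Our three theorems therefore hold for that model too.
\end{remark}

The problem goes back to Haigh \cite{Haigh}, who found that the best single guess in the UA model succeeds with limiting probability $1-\log2$. Shah and Zaman \cite{SZ} introduced $\vp_t$, under the name of rumor centrality, for the $d$-regular model. For preferential attachment, Contat et al.\ \cite{Eve} showed that the optimal size is $\eps^{-1+o(1)}$. More recently, Coll Josifov, Devroye and Lugosi \cite{CDL} compared five centrality measures on UA trees and proved, among other things, that $R_n$ is almost surely eventually constant. Devroye, Lugosi and Maitra \cite{DLM} treated UA trees observed with noise. To our knowledge, the estimates of \cite{AFKLT} were the best available for $K_d(\eps)$.

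\subsection{A sketch of the proof}\label{sec:sketch}

Let $\nu$ be the measure $(1+a)e^{-ay}\dd y$ on $(0,\infty)$, and for $x\ge0$ let
\begin{equation}\label{eq:M}
M(x)=1+\sum_{h\ge1}\nu^{\otimes h}\{(y_1,\dots,y_h):y_1+2y_2+\dots+hy_h\le x\}.
\end{equation}
The $h$th term is at most $(2x)^h/h!^2$. For $d=\infty$ it equals $x^h/h!^2$, so that $M(x)=I_0(2\sqrt x)$, where $I_0$ is the modified Bessel function. In all cases $M$ is a continuous increasing bijection from $[0,\infty)$ to $[1,\infty)$. Denote its inverse by $\Lambda$. The three theorems above follow from the next one.

\begin{theorem}\label{thm:master}
The limits $p_k=\lim_n\prob(R_n=k)$ exist. There are constants $\gamma_d$, bounded away from $0$ and $\infty$, such that as $k\to\infty$, uniformly in $d$,
\[
p_k=(\gamma_d+o(1))\,e^{-\Lambda(k)}
\qquad\text{and}\qquad
\err_d(k)=(\gamma_d+o(1))\,k\sqrt{\frac{\kappa}{\Lambda(k)}}\;e^{-\Lambda(k)} .
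\]
\end{theorem}

Let $\cC$ be the event that the root is the most central node for all large $n$. On $\cC$, let $N(x)$ be the number of \emph{competitors} at level $x$, meaning nodes $u$ with $\lim_n\vp_{T_n}(u)/\vp_{T_n}(\varnothing)\le e^x$. The proof has three steps.

\begin{enumerate}
\item[(I)] Moving the root to the most central node gives the exact formula
\[
p_k=\int_0^\infty e^{-x}\,\prob(\cC,\,N(x)\ge k)\dd x
\]
(Proposition~\ref{prop:rank}). The rare event that the root has a large rank is thus replaced by an event of probability bounded away from zero, together with an explicit weight.

\item[(II)] A saddle point computation gives the expected number of competitors in a subtree, including the correction of relative order $\theta=\sqrt{\kappa/L}$ at level $L$ (Proposition~\ref{prop:saddle}). To first order, this number is $M(L)$ times the proportion of nodes in the subtree.

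\item[(III)] These proportions add up to one, so $N(L)/M(L)\to1$. At the next order, $N(L)=M(L)(1+\theta W+o(\theta))$ in probability for an explicit random variable $W$. Moreover, the upper tail of the rescaled fluctuation decays faster than any exponential, up to a negligible term (Proposition~\ref{prop:fluct}).
\end{enumerate}

Since $M(L+r)\approx M(L)(1+\theta r)$, step (III) says that $N(L)\approx M(L+W)$. The $k$th competitor therefore appears near level $\Lambda(k)-W$, and (I) gives Theorem~\ref{thm:master} with $\gamma_d=\E[e^W;\cC]$. The tail bound in (III) is what rules out a dominant contribution to (I) from atypical trees.

The description of subtree sizes by nested P\'olya urns is taken from \cite{BDL,AFKLT}. So is the idea of counting competitors through sums like the one in \eqref{eq:M}, which those papers bound using integer partitions. The separation of heavy nodes from light subtrees also appears in \cite{AFKLT}. Our cut is a stopping line in the sense of Jagers \cite{Jagers}, and $W$ is a relative of the derivatives of Biggins' martingale \cite{Biggins}.

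\subsection{Overview of the paper}

Section~\ref{sec:setup} describes the limiting tree and proves (I). Sections~\ref{sec:mean} and~\ref{sec:fluct} prove (II) and (III). The theorems are deduced in Section~\ref{sec:proofs}. Throughout, $c,C>0$ are universal constants that may change from line to line. All estimates written with $O(\cdot)$ or $o(\cdot)$ are uniform in $d$, unless $d$ is said to be fixed.

\section{Setup and general results}\label{sec:setup}

\subsection{Likelihoods and re-rooting}

Part (a) of the next lemma is known \cite{BDL,CX}. We include the short proof because it also gives (b).

\begin{lemma}\label{lem:like}
\begin{enumerate}
\item[(a)] The algorithm $\cA_K$ is optimal, and $\err_d(K)=\lim_n\prob(R_n>K)$.
\item[(b)] For $k\le n$, we have $\prob(R_n=k)=\E\big[\I{R_n=1}\,\vp_{T_n}(\varnothing)/\vp_{T_n}(v_k(T_n))\big]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a tree with $m$ nodes, the newcomer joins $u$ with probability $(1+2a-a\deg u)/(m+2a)$. For $n\ge2$, every growth history that produces a given tree $t$ on $n$ nodes thus has probability
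\[
(1+2a)\prod_{u\in t}\prod_{j=1}^{\deg u-1}(1+2a-aj)\Big/\prod_{m=1}^{n-1}(m+2a),
\]
whatever its first node. By the hook length formula for trees, $(n-1)!/\vp_t(v)$ histories start from $v$. Hence there is a function $\pi_n$ such that
\begin{equation}\label{eq:post}
\prob(T_n=t,\ \varnothing=v)=\pi_n(t)/\vp_t(v).
\end{equation}
So, for each $n$, the algorithm $\cA_K$ minimizes the probability of missing the root, even among randomized algorithms. Given $T_n$, we may simulate one more growth step, relabel at random, apply $\cA_K$ and discard the new node. This misses the root with probability $\prob(R_{n+1}>K)$. Therefore $\prob(R_n>K)$ is nondecreasing in $n$, which proves (a). For (b), use \eqref{eq:post} to write
\[
\prob(R_n=k)=\sum_t\frac{\pi_n(t)}{\vp_t(v_1(t))}\cdot\frac{\vp_t(v_1(t))}{\vp_t(v_k(t))}.\qedhere
\]
\end{proof}

\subsection{The limiting proportions}

Let $\bbU$ be the infinite rooted tree in which $\varnothing$ has $d$ children and every other node has $d-1$. We write $u1,u2,\dots$ for the children of $u$, $|u|$ for its height, and $\preceq$ for the ancestral order. We regard $T_n$ as a subtree of $\bbU$. If $d=\infty$, children are numbered in order of birth. If $d<\infty$, each newcomer takes a uniformly chosen vacant position below its parent. Let $P_u^n=|\{v\in T_n:u\preceq v\}|/n$.

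We use the following consequence of P\'olya urn theory \cite[Propositions 3.1 and 4.1]{AFKLT}. Almost surely, $P^n_u\to P_u>0$ for all $u$. With $D_{ui}=P_{ui}/P_u$, the \emph{splits} $\mathbf D_u=(D_{ui})_i$ are independent, and each sums to one. For $d<\infty$, they have symmetric Dirichlet laws with parameter $a$. For $d=\infty$, each is distributed as $(U_1,(1-U_1)U_2,\dots)$, where the $U_i$ are independent and uniform on $[0,1]$. Put
\[
S_u=-\log P_u,\qquad X_{ui}=-\log D_{ui},\qquad \cC=\big\{\max_iP_i<1/2\big\}.
\]

\begin{lemma}\label{lem:split}
We have $\prob(\cC)\ge c$. Moreover, let $f:(0,\infty)\to[0,\infty)$ be measurable.
\begin{enumerate}
\item[(a)] The mean $\E\sum_if(X_{ui})$ equals $\int f\dd\nu$ if $u\ne\varnothing$, and is at most $6\int f\dd\nu$ if $u=\varnothing$.
\item[(b)] If $f$ is nonincreasing, then $\E\prod_i(1+f(X_{ui}))\le\exp\big(\E\sum_if(X_{ui})\big)$ for all $u$.
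\end{enumerate}
\end{lemma}

\begin{proof}
For $d=\infty$, the points $(D_{ui})_i$ form a Poisson--Dirichlet process with parameter $1$. By Watterson's formula \cite{Watterson}, its $k$th factorial moment measure has density $(x_1\cdots x_k)^{-1}\I{x_1+\dots+x_k<1}$. The case $k=1$ gives (a). Expanding the product and dropping the indicator gives (b).

Let $d<\infty$. The Beta marginals of the Dirichlet law show that the points $(D_{ui})_i$ have mean density $(1+a)x^{a-1}$ if $u\ne\varnothing$. If $u=\varnothing$, the mean density is $\beta_a(x)/x\le6x^{a-1}$, where $\beta_a$ is the $\mathrm{Beta}(1+a,1+a)$ density. This proves (a). Part (b) is a familiar negative dependence property. The vector $(D_{ui}/(1-D_{uj}))_{i\ne j}$ is independent of $D_{uj}$. So the conditional mean of $\prod_{i<j}(1+f(X_{ui}))$ given $D_{uj}$ is nonincreasing in $D_{uj}$, whereas $1+f(X_{uj})$ is nondecreasing in $D_{uj}$. Chebyshev's association inequality and induction on $j$ give $\E\prod_i(1+f(X_{ui}))\le\prod_i(1+\E f(X_{ui}))$, which implies (b).

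Finally, for all $d$ we have $\prob(\cC)=1-\int_{1/2}^1x^{-1}\beta_a(x)\dd x$. This expression is continuous in $a\in[0,1]$, and it is positive because $\beta_a$ is symmetric about $1/2$.
\end{proof}

For $\alpha>1$, we have $\int e^{-\alpha y}\nu(\mathrm dy)=(1+a)/(\alpha+a)\le2/(1+\alpha)$. Hence
\begin{equation}\label{eq:moments}
\E\sum_{|u|=m}P_u^\alpha\le\Big(\frac2{1+\alpha}\Big)^{m-1}\qquad(m\ge1).
\end{equation}
Given $\sigma>0$, let $\cH=\{u:S_u\le\sigma\}$ be the subtree of \emph{heavy} nodes and let $H$ be its height. Each generation contains at most $e^\sigma$ heavy nodes. By \eqref{eq:moments} with $\alpha=2$,
\begin{equation}\label{eq:heavy}
\prob(H\ge m)\le e^{2\sigma}(2/3)^{m-1},\qquad \E|\cH|\le4e^{2\sigma}.
\end{equation}
Let $\cL$ be the set of nodes outside $\cH$ whose parent is in $\cH$. Since $\cH$ is finite, $\sum_{u\in\cL}P_u=1$.

\subsection{The limiting rank of the root}

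Define
\[
g(s)=\log(e^s-1),\qquad A_u=\sum_{\varnothing\prec v\preceq u}g(S_v),\qquad N(x)=|\{u\in\bbU:A_u\le x\}|.
\]
On $\cC$, all terms $g(S_v)$ are positive. Thus $A_u\ge0$ and $A_u\ge g(S_u)$ for $u\neq\varnothing$, and $N(x)$ is finite.

\begin{proposition}\label{prop:rank}
The limits $p_k=\lim_n\prob(R_n=k)$ exist, and
\[
p_k=\int_0^\infty e^{-x}\,\prob(\cC,\,N(x)\ge k)\dd x,\qquad \err_d(K)=\sum_{k>K}p_k .
\]
\end{proposition}

\begin{proof}
We first check that $\sup_u|P_u^n-P_u|\to0$ almost surely. Fix $\delta\in(0,1)$, take $\sigma=\log(1/\delta)$, and choose a finite set $\cL_0\subset\cL$ with $\sum_{u\in\cL_0}P_u>1-\delta$. For large $n$, we have $\sum_{u\in\cL_0}P^n_u>1-\delta$ and $P_u^n<\delta$ for all $u\in\cL_0$. The subtree of a node $v\notin\cH$ is either contained in that of some $u\in\cL_0$ or disjoint from all of them, so $P_v^n<\delta$. As $P_v<\delta$ too and $\cH$ is finite, the claim follows.

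Moving the root along an edge changes only one factor of $\vp_{T_n}$. This gives, for $u\in T_n$,
\[
\frac{\vp_{T_n}(\varnothing)}{\vp_{T_n}(u)}=\prod_{\varnothing\prec v\preceq u}\frac{P_v^n}{1-P_v^n}.
\]
We set this ratio to zero for $u\notin T_n$. Almost surely $\max_iP_i\ne1/2$. Off $\cC$, we therefore have $R_n>1$ for large $n$. On $\cC$, all factors are less than one for large $n$. Then $R_n=1$ and the ratio is at most $2P_u^n$, so it converges to $e^{-A_u}$ uniformly in $u$. The $k$th largest ratio thus converges to the $k$th largest of the numbers $e^{-A_u}$, which is $\int_0^\infty e^{-x}\I{N(x)\ge k}\dd x$. Lemma~\ref{lem:like}(b) and bounded convergence give the formula for $p_k$.

By Lemma~\ref{lem:like}(a), $\err_d(K)=1-\sum_{k\le K}p_k$. This tends to zero as $K\to\infty$ by \cite{BDL,KL}, or by \cite[Theorems 1.1 and 1.2]{AFKLT}. The second formula follows.
\end{proof}

\section{The expected number of competitors}\label{sec:mean}

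In a light subtree, $g(S_v)$ is very close to $S_v$. For $u\ne\varnothing$, we therefore consider
\[
\widetilde N_u(x)=\Big|\Big\{v\succeq u:\sum_{u\prec w\preceq v}S_w\le x\Big\}\Big| .
\]
By Lemma~\ref{lem:split}(a), its conditional mean given $S_u=s$ is
\[
F(x,s)=\I{x\ge0}+\sum_{h\ge1}\nu^{\otimes h}\{(y_1,\dots,y_h):hs+y_1+2y_2+\dots+hy_h\le x\}.
\]
This function is nondecreasing in $x$ and nonincreasing in $s\ge0$. It satisfies $F(x,0)=M(x)$ for $x\geq 0$, and
\begin{equation}\label{eq:rec}
F(x,s)=\I{x\ge0}+\int F(x-s-y,s+y)\,\nu(\mathrm dy).
\end{equation}
From now on $L$ is large, and we write
\[
\theta=\theta(L)=\sqrt{\kappa/L},\qquad \sigma=\log^2L,\qquad q(s)=(1+a)s^2/2 .
\]

We need two facts about $\Omega$, both of which follow from Stirling's formula and the behaviour of $\Omega$ near zero. First, $\Omega(b)\asymp\sqrt{1+b}$ for $b\ge0$. Second, the function $b\Omega'(b)/\Omega(b)=b\big(\frac{\Gamma'}{\Gamma}(1+b)-\log b\big)$ is bounded on the sector $|\arg b|\le\pi/4$. Hence $\Omega((1+o(1))b)=(1+o(1))\Omega(b)$ uniformly in $b\ge0$, even for complex perturbations.

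\begin{proposition}\label{prop:saddle}
As $L\to\infty$, uniformly in $0\le s\le3\sigma$ and $|r|\le2\sigma^4$,
\begin{equation}\label{eq:ratio}
F(L+r,s)=M(L)\,e^{-s}\big(1+\theta(q(s)+r)+O(\theta^{5/4})\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:Masym}
M(L)=(1+o(1))\,\Omega(a/\theta)\,\frac{e^{2\sqrt{\kappa L}}}{2\sqrt\pi\,(\kappa L)^{1/4}},
\end{equation}
and for fixed $d<\infty$,
\begin{equation}\label{eq:Mfixed}
M(L)=\frac{e^{2\sqrt{\kappa L}}}{\sqrt{2\kappa(d-2)}}\Big(1+\frac{(d-2)\theta}{12}+o(\theta)\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $\Re z>0$, put $b=a/z$ and $\omega=(1+a)e^{-zs}/z$. The Laplace transform of the continuous function $F(\cdot,s)-1$ on $[0,\infty)$ is $\Xi(z)/z$, where
\[
\Xi(z)=\sum_{h\ge1}\prod_{j=1}^h\frac{(1+a)e^{-zs}}{a+jz}=\sum_{h\ge1}\frac{\omega^h}{(b+1)\cdots(b+h)}=\omega\int_0^1(1-\tau)^be^{\omega\tau}\dd\tau .
\]
The last equality follows by expanding $e^{\omega\tau}$ and using the Beta integral. Since $|e^{-zs}-1|\le|z|s$, we have $\Re\omega\le(1+a)(\Re(1/z)+s)$. The supremum of $a\log(1-\tau)+(1+a)\tau$ over $(0,1)$ is $\kappa$. Therefore
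\begin{equation}\label{eq:Xibound}
|\Xi(z)|\le\frac2{|z|}\exp\big(\kappa\Re(1/z)+2s\big).
\end{equation}
In particular, $\Xi(z)/z$ is integrable on vertical lines. With $z=\theta+iy$, Laplace inversion gives
\begin{equation}\label{eq:inversion}
F(L+r,s)=1+\frac1{2\pi}\int_\R e^{z(L+r)}\,\Xi(z)\,\frac{\mathrm dy}z .
\end{equation}

Let $y_0=\theta^{7/5}$, and note that $\theta L=\kappa/\theta=\sqrt{\kappa L}$. For $|y|\ge y_0$, we have $\Re(1/z)\le1/\theta-\theta^{-1/5}/2$. By \eqref{eq:Xibound}, this range contributes $O(\exp(2\kappa/\theta-c\theta^{-1/5}))$ to \eqref{eq:inversion}.

Now let $|y|\le y_0$. Then $|\omega|=O(1/\theta)$ and $\Re(\omega-b)=(1+o(1))/\theta$. Extending the integral that defines $\Xi$ to $(-\infty,1)$ therefore changes $\Xi$ by at most $|\omega|/\Re(\omega-b)=O(1)$. The extended integral is a Gamma integral. Using $\kappa=1-a\log(1+1/a)$, we get
\[
\Xi(z)+O(1)=\Gamma(1+b)\,e^\omega\omega^{-b}=\Omega(a/z)\,e^{\kappa/z}\exp\Big(as+(1+a)\frac{e^{-zs}-1}z\Big),
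\]
which also holds for $a=0$. The argument of the last exponential is $-s+zq(s)+O(\theta^2s^3)$. Since $|z-\theta|\le\theta^{7/5}$ and $\sigma=\log^2L$,
\[
e^{zr}\exp\Big(as+(1+a)\frac{e^{-zs}-1}z\Big)=e^{-s}\big(1+\theta(q(s)+r)+O(\theta^{5/4})\big).
\]
Define
\[
J=\frac1{2\pi}\int_{-y_0}^{y_0}\Omega(a/z)\,e^{zL+\kappa/z}\,\frac{\mathrm dy}z,
\]
and let $J^*$ be the same integral with the integrand replaced by its modulus. We have shown that
\begin{equation}\label{eq:J}
F(L+r,s)=e^{-s}\Big(J\big(1+\theta(q(s)+r)\big)+O(\theta^{5/4}J^*)\Big)+O\big(e^{2\kappa/\theta-c\theta^{-1/5}}\big).
\end{equation}
For $|y|\le y_0$, we have $\Omega(a/z)/z=(1+o(1))\Omega(a/\theta)/\theta$ and
\[
zL+\frac\kappa z=\frac{2\kappa}\theta-\frac{\kappa y^2}{\theta^2z}=\frac{2\kappa}\theta-\frac{\kappa y^2}{\theta^3}+O(\theta^{1/5}).
\]
As $y_0/\theta^{3/2}\to\infty$, both $J$ and $J^*$ are equal to
\[
(1+o(1))\,\Omega(a/\theta)\,\frac{e^{2\kappa/\theta}}{2\pi\theta}\sqrt{\frac{\pi\theta^3}\kappa},
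\]
which is the right side of \eqref{eq:Masym}. The last term of \eqref{eq:J} is thus $O(\theta^{5/4}e^{-s}J^*)$. Taking $r=s=0$ gives $M(L)=J(1+O(\theta^{5/4}))$, and \eqref{eq:ratio} and \eqref{eq:Masym} follow.

For fixed $d<\infty$, Stirling's series gives $\Omega(a/z)=\sqrt{2\pi a/z}\,(1+\theta/(12a)+O(\theta^{7/5}))$ when $|y|\le y_0$. Expanding $e^{\kappa/z}$ and inverting term by term yields
\[
\frac1{2\pi}\int_\R z^{-3/2}e^{zL+\kappa/z}\dd y=\sum_{j\ge0}\frac{\kappa^jL^{j+1/2}}{j!\,\Gamma(j+3/2)}=\frac{\sinh(2\sqrt{\kappa L})}{\sqrt{\pi\kappa}} .
\]
The range $|y|>y_0$ is negligible here, as before. This evaluates $J$ and proves \eqref{eq:Mfixed}.
\end{proof}

By \eqref{eq:ratio}, we have $1+\theta(x)/2\le M(x+1)/M(x)\le1+2\theta(x)$ for large $x$. Iterating this gives, for large $L$,
\begin{align}
M(L+r)&\ge M(L)(1+\theta r/6) &&(1\le r\le L),\label{eq:growlow}\\
M(L+r)&\le M(L)(1+2\theta)^{r+1} &&(r\ge0).\label{eq:growup}
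\end{align}

\section{Fluctuations of the number of competitors}\label{sec:fluct}

\subsection{The limit variable}

For $v\in\bbU$, let $\Delta_v=\Delta_v'+\Delta_v''$, where
\[
\Delta_v'=\sum_iP_{vi}\big(q(S_{vi})-q(S_v)-S_{vi}\big),\qquad
\Delta_v''=-\sum_iP_{vi}\log\big(1-\min(P_{vi},\tfrac12)\big).
\]
Set $W_\sigma=\sum_{v\in\cH}\Delta_v$. Recall that $g(S_u)=S_u+\log(1-P_u)$ and $\sum_iP_{vi}=P_v$. On $\cC$, it follows that
\[
\Delta_v=\sum_iP_{vi}\big(q(S_{vi})-A_{vi}\big)-P_v\big(q(S_v)-A_v\big).
\]
The sum over $\cH$ telescopes, and so
\begin{equation}\label{eq:tele}
W_\sigma=\sum_{u\in\cL}P_u\big(q(S_u)-A_u\big)\qquad\text{on }\cC.
\end{equation}

\begin{lemma}\label{lem:W}
The series $W=\sum_{v\in\bbU}\Delta_v$ converges in $L^1$, with $\E|W|\le C$ and $\E|W-W_\sigma|\le Ce^{-\sigma/8}$. For each $\lambda>0$, there is a constant $C_\lambda$ such that $\E e^{\lambda W_\sigma}\le C_\lambda$ and $\E e^{\lambda W}\le C_\lambda$ for all $\sigma$ and $d$. In particular,
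\[
\gamma_d:=\E[e^W;\cC]
\]
is bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
We have $0\le\Delta_v''\le2P_v^2$ and
\[
\Delta_v'=P_v\sum_iD_{vi}\Big(S_v\big((1+a)X_{vi}-1\big)+\tfrac{1+a}2X_{vi}^2-X_{vi}\Big).
\]
The measure $e^{-y}\nu(\mathrm dy)$ is the exponential law with rate $1+a$. By Lemma~\ref{lem:split}(a), if $v\ne\varnothing$, then $\Delta_v'$ has conditional mean zero given all splits other than $\mathbf D_v$. Also,
\[
|\Delta_v'|\le P_v(1+S_v)\zeta_v,\qquad\text{where}\quad\zeta_v=\sum_iD_{vi}(1+X_{vi})^2\le4\sum_ie^{-X_{vi}/2}.
\]
Lemma~\ref{lem:split}, applied to $f(y)=\exp(4\lambda e^{-y/2})-1$, bounds $\E e^{\lambda\zeta_v}$ in terms of $\lambda$ alone.

The variables $\Delta_v'$ for $v\ne\varnothing$ are thus orthogonal, with $\E(\Delta_v')^2\le C\,\E P_v^{3/2}$. They remain orthogonal after multiplication by $\I{S_v>\sigma}$. By \eqref{eq:moments}, the series converges, $\E|W|\le C$, and
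\[
\E|W-W_\sigma|\le C\Big(e^{-\sigma/4}\sum_v\E P_v^{5/4}\Big)^{1/2}+2e^{-\sigma/2}\sum_v\E P_v^{3/2}\le Ce^{-\sigma/8}.
\]

For the exponential moments, fix $v\ne\varnothing$ and condition on $P_v=p=e^{-s}$. Note that $p(1+s)\le1$. The inequality $e^x\le1+x+\frac12x^2e^{|x|}$ gives
\[
\E[e^{2\lambda\Delta_v}\mid P_v=p]\le e^{4\lambda p^2}\big(1+2\lambda^2p^2(1+s)^2\,\E[\zeta_v^2e^{2\lambda\zeta_v}]\big)\le\exp(\beta p^{3/2})
\]
for some $\beta=\beta(\lambda)$. Let $G_v=1-\sum_iD_{vi}^{3/2}$, so that $G_v\ge(1-\max_iD_{vi})/2$. By Lemma~\ref{lem:split}(a), $\prob(G_v<\delta)\to0$ as $\delta\to0$, uniformly in $d$. We may therefore choose $B=B(\lambda)$ with $\E e^{-2BG_v}\le e^{-\beta}$. Since $p\le1$, Jensen's inequality gives $\E e^{-2Bp^{3/2}G_v}\le\exp(-\beta p^{3/2})$. By the Cauchy--Schwarz inequality,
\[
\E\Big[\exp\Big(\lambda\Delta_v+B\sum_iP_{vi}^{3/2}-BP_v^{3/2}\Big)\Bigm|P_v\Big]\le1.
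\]
It follows that
\[
V_m=\exp\Big(\lambda\sum_{v\in\cH,\,|v|<m}\Delta_v+B\sum_{v\in\cH,\,|v|=m}P_v^{3/2}\Big),\qquad m\ge1,
\]
is a supermartingale. We have $\E V_1\le e^{B+2\lambda}\E e^{\lambda\zeta_\varnothing}$, and $V_m=e^{\lambda W_\sigma}$ for $m>H$. Fatou's lemma bounds $\E e^{\lambda W_\sigma}$, and then $\E e^{\lambda W}$. Finally, Jensen's inequality gives $\gamma_d\ge\prob(\cC)\exp(-\E|W|/\prob(\cC))\ge c$.
\end{proof}

The rest of this section proves step (III). Let
\[
\xi_L=\frac{N(L)-M(L)}{\theta M(L)}.
\]

\begin{proposition}\label{prop:fluct}
\begin{enumerate}
\item[(a)] For each $\delta>0$, we have $\prob(\cC,\,|\xi_L-W|>\delta)=o(1)$ as $L\to\infty$.
\item[(b)] For each $\lambda>0$, there is a constant $C_\lambda$ such that, for all $d$, all large $L$ and all $r\ge0$,
\[
\prob(\cC,\,\xi_L\ge r)\le C_\lambda e^{-\lambda r}+e^{-L^2}.
\]
\end{enumerate}
\end{proposition}

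\subsection{Number of competitors in light subtrees}

We abbreviate $M=M(L)$ and set $\rho=L^4/M$. The first lemma shows that the counts in light subtrees have almost the same exponential moments as constants.

\begin{lemma}\label{lem:light}
For large $L$, all $u\ne\varnothing$, all $s\ge\sigma$ and all $x\le L+1$,
\[
\psi(x,s):=\log\E\big[e^{\rho\widetilde N_u(x)}\mid S_u=s\big]\le(1+2/L)\,\rho F(x,s).
\]
\end{lemma}

\begin{proof}
Let $\eta=L^{-2}$. We prove that $\psi(x,s)\le\rho e^{\eta x}F(x,s)$ in the stated range, which suffices. By \eqref{eq:ratio}, the right side is at most $2\rho F(L+1,\sigma)\le4L^4e^{-\sigma}\le\eta$.

Both sides vanish for $x<0$, and we use induction on $\lfloor x\rfloor$. Let $x\ge0$. Then $\widetilde N_u(x)=1+\sum_i\widetilde N_{ui}(x-S_{ui})$, and the function $y\mapsto\psi(x-s-y,s+y)$ is nonnegative and nonincreasing. Lemma~\ref{lem:split} gives
\[
\psi(x,s)\le\rho+\int\big(e^{\psi(x-s-y,s+y)}-1\big)\,\nu(\mathrm dy).
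\]
Since $x-s-y\le x-1$, the induction hypothesis bounds the exponent by $\rho e^{\eta(x-1)}F(x-s-y,s+y)\le\eta$. As $e^\tau-1\le e^\eta\tau$ for $0\le\tau\le\eta$, we conclude from \eqref{eq:rec} that
\[
\psi(x,s)\le\rho+\rho e^{\eta x}\int F(x-s-y,s+y)\,\nu(\mathrm dy)\le\rho e^{\eta x}F(x,s).\qedhere
\]
\end{proof}

Split $\cL$ into $\cL'=\{u\in\cL:S_u\le3\sigma\}$ and $\cL''=\cL\setminus\cL'$. The expansion \eqref{eq:ratio} does not apply to the nodes of $\cL''$, so we bound their contribution separately.

\begin{lemma}\label{lem:tiny}
For large $L$, outside an event of probability at most $\frac12e^{-L^2}$, we have on $\cC$ that
\[
|\cH|\le M/L\qquad\text{and}\qquad\sum_{u\in\cL''}F(L+1-A_u,S_u)\le M/L.
\]
\end{lemma}

\begin{proof}
Let $f(y)=F(L+2-\bar y,\bar y)$, where $\bar y=\max(y,2\sigma)$. This function is nonincreasing. It is bounded by $f^*=F(L+2,2\sigma)$, and $f^*\le2e^{-2\sigma}M$ by \eqref{eq:ratio}. By \eqref{eq:rec},
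\[
\int f\dd\nu\le4\sigma f^*+e^{-2a\sigma}\int F(L+2-2\sigma-y,2\sigma+y)\,\nu(\mathrm dy)\le(4\sigma+1)f^*.
\]
Put $\Upsilon_v=\sum_if(X_{vi})$. Since $e^\tau-1\le2\tau$ on $[0,1]$, Lemma~\ref{lem:split} gives $\E e^{\Upsilon_v/f^*}\le e^{60\sigma}$. The event $\{v\in\cH\}$ is independent of $\Upsilon_v$. By \eqref{eq:heavy} and a union bound, the probability that $H\ge L^3$ or that $\Upsilon_v>L^3f^*$ for some $v\in\cH$ is at most
\[
e^{2\sigma}(2/3)^{L^3-1}+4e^{62\sigma-L^3}\le\tfrac12e^{-L^2}.
\]
Outside this event, $|\cH|\le2L^3e^\sigma\le M/L$. On $\cC$, each $u\in\cL''$ has $S_u\ge X_u>2\sigma$ and $A_u\ge g(S_u)\ge X_u-1$, so $F(L+1-A_u,S_u)\le f(X_u)$. The sum in the statement is therefore at most $\sum_{v\in\cH}\Upsilon_v\le4L^6e^{-\sigma}M\le M/L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fluct}}

We work on $\cC$ throughout. Let $\cF$ be the $\sigma$-field generated by $\cH$ and the splits at its nodes. It determines $\cC$, $\cL$ and $(S_u,A_u)_{u\in\cL}$. For each finite set $\cH_0$, the event $\{\cH=\cH_0\}$ depends only on the splits at the nodes of $\cH_0$. Hence, given $\cF$, the splits outside $\cH$ are still independent and have their original law. Define
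\[
Z^-=\sum_{u\in\cL'}\widetilde N_u(L-A_u),\qquad Z^+=\sum_{u\in\cL}\widetilde N_u(L+1/L-A_u).
\]
For $s\ge\sigma$, we have $g(s)\le s\le(1+e^{-\sigma})g(s)$. Since $Le^{-\sigma}\le1/L$, this gives
\begin{equation}\label{eq:sandwich}
Z^-\le N(L)\le|\cH|+Z^+.
\end{equation}
Let $Y^\pm=\E[Z^\pm\mid\cF]$. These are the same sums with each $\widetilde N_u(x)$ replaced by $F(x,S_u)$. By Lemma~\ref{lem:light},
\begin{equation}\label{eq:chernoff}
\E\big[\exp\big(\rho(Z^\pm-(1+2/L)Y^\pm)\big)\bigm|\cF\big]\le1.
\end{equation}
Let $Y'$ be the part of $Y^+$ that comes from $\cL'$. As $A_u\ge0$ and $\sum_{u\in\cL'}P_u\le1$, the expansion \eqref{eq:ratio} gives the deterministic bound
\begin{equation}\label{eq:crude}
Y^-\le Y'\le\sum_{u\in\cL'}F(L+1,S_u)\le M(1+C\theta\sigma^2)\le2M.
\end{equation}
By \eqref{eq:chernoff}, the probability that $\cC$ holds and $Z^+>(1+2/L)Y^++M/L$ is at most $e^{-L^3}$. Combining this with Lemma~\ref{lem:tiny}, \eqref{eq:sandwich} and \eqref{eq:crude}, we obtain an event $\cG$ with $\prob(\cG^c)\le e^{-L^2}$ such that
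\begin{equation}\label{eq:upper}
N(L)\le Y'+CM/L\qquad\text{on }\cC\cap\cG.
\end{equation}

Now suppose that $H<\sigma^3$. Then $0\le A_u\le\sigma^4+S_u$ for all $u\in\cL$, so \eqref{eq:ratio} applies to every term of $Y^-$ and $Y'$. Using \eqref{eq:tele} and $\sum_{u\in\cL}P_u=1$, we find that $Y^-$ and $Y'$ are both of the form
\begin{equation}\label{eq:expand}
M\big(1+\theta W_\sigma-Q+O(\theta^{5/4})\big),\qquad\text{where}\quad Q=\sum_{u\in\cL''}P_u\big(1+\theta(q(S_u)-A_u)\big).
\end{equation}
The $O(\cdot)$ term here is bounded deterministically. Since $q(s)-s\ge-1/2$, we have $1+\theta(q(S_u)-A_u)\ge1-\theta(\sigma^4+1/2)\ge0$. Thus
\begin{equation}\label{eq:Q}
0\le Q\le Q^*:=\sum_{u\in\cL''}P_u(1+S_u^2).
\end{equation}

We can now prove (b). On $\cC\cap\cG$, we always have $\xi_L\le C\sigma^2$, by \eqref{eq:crude} and \eqref{eq:upper}. If also $H<\sigma^3$, then \eqref{eq:upper}, \eqref{eq:expand} and \eqref{eq:Q} give $\xi_L\le W_\sigma+C\theta^{1/4}$. Therefore, by \eqref{eq:heavy},
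\[
\E\big[e^{\lambda\xi_L};\cC\cap\cG\big]\le e^{C\lambda}\,\E e^{\lambda W_\sigma}+e^{C\lambda\sigma^2+2\sigma}(2/3)^{\sigma^3-1}.
\]
By Lemma~\ref{lem:W}, the right side is bounded in terms of $\lambda$ alone. Markov's inequality gives (b).

For (a), combine \eqref{eq:sandwich} with \eqref{eq:upper}--\eqref{eq:Q}. On $\cC\cap\cG\cap\{H<\sigma^3\}$, we get
\begin{equation}\label{eq:three}
|\xi_L-W_\sigma|\le\frac{Q^*}\theta+\frac{(Y^--Z^-)_+}{\theta M}+C\theta^{1/4}.
\end{equation}
Given $S_v$, the points $(S_{vi})_i$ have mean density at most $12$, by Lemma~\ref{lem:split}(a). So \eqref{eq:heavy} gives
\[
\E Q^*\le12\,\E|\cH|\int_{3\sigma}^\infty e^{-s}(1+s^2)\dd s=O(e^{-\sigma/2}).
\]
Next, $Y^-$ is the conditional mean of $Z^-$, and $x_+\le e^{\rho x}/\rho$ for all real $x$. By \eqref{eq:chernoff} and \eqref{eq:crude},
\[
\E[(Y^--Z^-)_+\mid\cF]=\E[(Z^--Y^-)_+\mid\cF]\le\frac{2Y^-}L+\frac1\rho\le\frac{5M}L.
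\]
The right side of \eqref{eq:three} therefore has mean $o(1)$ on $\cC$. Since $\prob(\cG^c)$, $\prob(H\ge\sigma^3)$ and $\E|W-W_\sigma|$ are all $o(1)$, part (a) follows. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

The bound $M(x)\le\sum_h(2x)^h/h!^2$ shows that $\Lambda(k)\to\infty$ uniformly in $d$. By \eqref{eq:Masym},
\begin{equation}\label{eq:logk}
\log k=2\sqrt{\kappa\Lambda(k)}+O(\log\Lambda(k)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Write $\Lambda=\Lambda(k)$. By Proposition~\ref{prop:rank} and the definition of $\gamma_d$,
\[
e^\Lambda p_k=\int_{-\infty}^\Lambda e^r\,\prob(\cC,\,N(\Lambda-r)\ge k)\dd r,\qquad
\gamma_d=\int_\R e^r\,\prob(\cC,\,W\ge r)\dd r .
\]
Fix $r_0\ge1$ and $\delta\in(0,1)$. For each $r$, put $L=\Lambda-r$, so that $k=M(L+r)$.

If $|r|\le r_0$, then \eqref{eq:ratio} gives $k=M(L)(1+\theta(r+o(1)))$. By Proposition~\ref{prop:fluct}(a), uniformly in such $r$,
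\[
\prob(\cC,\,W\ge r+\delta)-o(1)\le\prob(\cC,\,N(L)\ge k)\le\prob(\cC,\,W\ge r-\delta)+o(1).
\]
Since $\E e^{2W}\le C$, we have
\[
\int_{-r_0}^{r_0}e^r\,\prob(\cC,\,W\ge r\pm\delta)\dd r=e^{\mp\delta}\gamma_d+O(e^{-r_0}).
\]

It remains to bound the contribution of $|r|>r_0$ to $e^\Lambda p_k$. The range $r<-r_0$ contributes at most $e^{-r_0}$. If $r_0<r\le\Lambda/2$, then $r\le L$, and \eqref{eq:growlow} shows that $N(L)\ge k$ implies $\xi_L\ge r/6$. Proposition~\ref{prop:fluct}(b) with $\lambda=18$ gives
\[
\prob(\cC,\,N(\Lambda-r)\ge k)\le Ce^{-3r},
\]
so this range contributes $O(e^{-2r_0})$. For $\Lambda/2<r\le\Lambda$, the same probability is at most $Ce^{-3\Lambda/2}$, because $N$ is nondecreasing. This range contributes $O(e^{-\Lambda/2})$. Letting $k\to\infty$, and then $r_0\to\infty$ and $\delta\to0$, we obtain $e^\Lambda p_k=\gamma_d+o(1)$.

For the error, let $\theta=\theta(\Lambda)$ and write
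\[
\sum_{j>k}e^{-\Lambda(j)}=\int_\Lambda^\infty e^{-x}\big(\lfloor M(x)\rfloor-k\big)\dd x
=e^{-\Lambda}\Big(O(1)+\int_0^\infty e^{-r}\big(M(\Lambda+r)-M(\Lambda)\big)\dd r\Big).
\]
By \eqref{eq:ratio}, the quotient $(M(\Lambda+r)-M(\Lambda))/(\theta k)$ tends to $r$, uniformly for bounded $r$. By \eqref{eq:growup}, it is at most $2(r+1)e^{(r+1)/2}$ for large $k$. The last integral is therefore $(1+o(1))\theta k$, and $\theta k\to\infty$. Since $\err_d(k)=\sum_{j>k}p_j$ and $c\le\gamma_d\le C$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ua} and~\ref{thm:reg}]
By Theorem~\ref{thm:master} and \eqref{eq:logk},
\begin{equation}\label{eq:logerr}
\log\frac1{\err_d(k)}=\Lambda(k)-2\sqrt{\kappa\Lambda(k)}+O(\log\Lambda(k)).
\end{equation}
In particular, $\inf_d\err_d(k)>0$ for each large $k$. Hence $K=K_d(\eps)$ tends to infinity uniformly in $d$. Put $\Lambda=\Lambda(K)$. For large $x$, we have $M(x+1)-M(x)\ge1$ by \eqref{eq:growlow}, so $\Lambda-1\le\Lambda(K-1)\le\Lambda$. Since $\err_d(K)\le\eps<\err_d(K-1)$, the estimate \eqref{eq:logerr} gives
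\[
\ell=\big(\sqrt\Lambda-\sqrt\kappa\big)^2+O(\log\Lambda),\qquad\text{and so}\qquad\sqrt\Lambda=\sqrt\ell+\sqrt\kappa+o(1).
\]
Substituting this into \eqref{eq:Masym}, we get
\[
K=M(\Lambda)=(1+o(1))\,\Omega\big(a\sqrt{\ell/\kappa}\big)\,\frac{e^{2\sqrt{\kappa\ell}+2\kappa}}{2\sqrt\pi\,(\kappa\ell)^{1/4}} .
\]
This is the uniform statement of Theorem~\ref{thm:reg}. The case $d=\infty$ is Theorem~\ref{thm:ua}. The formula for fixed $d<\infty$ follows from $\Omega(b)\sim\sqrt{2\pi b}$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:err}]
By \eqref{eq:logk}, $\sqrt{\kappa/\Lambda(K)}\sim2\kappa/\log K$. In view of Theorem~\ref{thm:master}, we only need $\Lambda=\Lambda(K)$ up to an additive error $o(1)$.

For fixed $d<\infty$, taking logarithms in \eqref{eq:Mfixed} and squaring gives
\[
\Lambda=\frac1{4\kappa}\log^2\big(K\sqrt{2\kappa(d-2)}\big)-\frac{d-2}{12}+o(1).
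\]
This proves the claim with $C_d^*=2\kappa e^{(d-2)/12}\gamma_d$.

For $d=\infty$, put $y=2\sqrt\Lambda$ and $\mu=\frac12\log(2\pi\log K)$. The classical expansion
\[
K=I_0(y)=\frac{e^y}{\sqrt{2\pi y}}\Big(1+\frac1{8y}+O(y^{-2})\Big)
\]
yields $y=\log K+\mu+(\mu/2-1/8+o(1))/\log K$. Hence
\[
\Lambda=\frac14(\log K+\mu)^2+\frac\mu4-\frac1{16}+o(1),
\]
which proves the claim with $C_\infty^*=2e^{1/16}(2\pi)^{-1/8}\gamma_\infty$.
\end{proof}

\end{document}
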